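# Joint Limits Set by Average Distance and Heterogeneity on Network Synchronizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a truncated Green function, we study how well a large network can synchronize when its average distance $L$ and degree deviation $\sigma$ are both prescribed. For small-world scaling of $L$, we prove that the Laplacian eigenratio is asymptotically at least $\coth^2(\ln N/4L)\max\{1,\frac{144}{169}(1+\sigma^2/\langle k\rangle^2)\}$. This law is always tight up to an absolute constant, and within 8.5% when $L/\ln N$ is large. For fixed sparse degree sequences, including scale-free ones with any exponent above 2, we determine the best eigenratio within 4.1% when $\ln N\ll L\le N^{o(1)}$. We also solve a special case exactly: at $L\sim\log_qN$ with integer $q$, heterogeneity costs nothing up to an explicit threshold and is harmful beyond it.

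**Keywords:** Synchronizability; Complex networks; Average distance; Heterogeneity; Laplacian eigenratio

## 1. Introduction

Many natural and engineered networks have short paths and broad degree distributions. A basic question is how these two features affect the synchronization of oscillators placed on the nodes. Shortcuts make a lattice easier to synchronize [1], yet hubs, which also shorten paths, can make synchronization harder [2]. Zhao *et al.* [3] separated the two effects by interchanging edges at fixed degrees. Their simulations showed that the eigenratio $R$ grows with the average distance $L$ and with the degree deviation $\sigma$, and they concluded that good synchronizability needs both to be small.

Atay *et al.* [4] then proved that such statistics cannot guarantee synchronizability, since a small defect can spoil it. The statistics can, however, forbid it. The inequality $R\ge k_{\max}/k_{\min}$ does so through the degrees alone. The bounds of Alon and Milman [5], Mohar [6] and Chung *et al.* [7] do so through distances, and they involve the maximal degree or the largest eigenvalue. The Chebyshev method of [7], applied to typical distances as in [8], gives asymptotically $R\ge\coth^2(\ln N/4L)$. Bourgain's embedding theorem [9], used as in [10], implies $R\ge c(1+\sigma^2/\langle k\rangle^2)(L/\ln N)^2$ with an unspecified constant $c$. Recently, Ma *et al.* [11] studied the best eigenratio at given mean degree. But how small can $R$ actually be when $L$ and $\sigma$ are given together, or when $L$ and all the degrees are given?

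To our knowledge, neither optimum has been determined. Here we prove explicit lower bounds and construct networks that nearly meet them. The results concern the best possible networks, they are asymptotic in $N$, and no simulation is used.

Section 2 defines the quantities, and section 3 develops the method. The bounds and constructions are given in section 4. Section 5 treats an exactly solvable case, and section 6 discusses consequences and the remaining gaps.

## 2. Network Synchronizability and Its Best Value

Take $N$ identical oscillators on a connected, simple, undirected network,
$$\dot{\mathbf x}^i=\mathbf F(\mathbf x^i)-\eta\sum_jG_{ij}\mathbf H(\mathbf x^j),$$
where $G$ is the Laplacian, with eigenvalues $0=\theta_0<\theta_1\le\dots\le\theta_{N-1}$. When the master stability function is negative on a bounded interval, a stabilizing coupling strength exists if $R=\theta_{N-1}/\theta_1$ is below the ratio of the endpoints [1]. A smaller $R$ is thus better.

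We write $a=\theta_1$ and $b=\theta_{N-1}$. The degree of node $x$ is $k_x$, the distance is $d(x,y)$, and $\langle\cdot\rangle$ is the average over nodes. Put
$$\mathcal E(u,w)=\sum_{\text{edges }xy}(u_x-u_y)(w_x-w_y),\qquad \mathcal E(u)=\mathcal E(u,u).$$
Then
$$a\Big[\sum u_x^2-\frac1N\Big(\sum u_x\Big)^2\Big]\le\mathcal E(u)\le b\sum u_x^2. \tag{1}$$
The test vector $\delta_x-1/N$ gives $a\le k_xN/(N-1)\le b$.

For $\ell>0$ and $v\ge0$, let $R^*(\ell,v)$ be the infimum of $\liminf R$ over all sequences of networks with $N\to\infty$ and
$$\liminf \frac{L}{\ln N}\ge\ell,\qquad \liminf\frac{\sigma^2}{\langle k\rangle^2}\ge v .$$
We shall compare it with
$$R_0(\ell)=\coth^2\frac1{4\ell},\qquad \Phi(\ell,v)=R_0(\ell)\max\Big\{1,\frac{144}{169}(1+v)\Big\}.$$
Two constants appear in the constructions:
$$\omega=\arcsin\tfrac13,\qquad \kappa=2(\ln2/\omega)^2=8.3203\ldots$$

We use three published facts.

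- **Friedman [12].** For fixed $k\ge3$ and all large even $n$, some simple $k$-regular graph on $n$ nodes has all nontrivial adjacency eigenvalues at most $2\sqrt{k-1}+o(1)$ in modulus.
- **Matrix Bernstein inequality [13].** Let $X_e$ be independent, centered, symmetric $N\times N$ matrices with $\|X_e\|\le2$ and $\|\sum\mathbb EX_e^2\|\le S$. Then $\|\sum X_e\|=O(\sqrt{S\ln N}+\ln N)$ with high probability.
- **Anderson and Morley [14].** One has $b\le\max_{\text{edges }xy}(k_x+k_y)$.

## 3. The Truncated Green Function Method

For random walks on groups, entropy controls both the speed and the spectral gap [15,16]. We borrow this idea. Our networks are finite and have no symmetry, so we replace the law of the walk by a truncated Green function. Its average over the source node is almost flat, which brings the degree distribution into the estimates.

Let $\Lambda=\ln(2N+1)$.

**Lemma 1.** *Every connected network has positive vectors $F^o$, one for each node $o$, with the following properties. The implied constants are absolute.*

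*(a) For every $u$, $\ \langle u\rangle-u_o\le-\mathcal E(F^o,u)+O(\Lambda^{1/4})\sqrt{\mathcal E(u)/(aN)}$.*

*(b) $4\mathcal E(\sqrt{F^o})\le\mathcal E(F^o,\ln F^o)\le\Lambda$.*

*(c) $(a/N)\big(\sum_x\sqrt{F^o_x}\big)^2=O(\sqrt\Lambda)$.*

*(d) The average $\bar F=N^{-1}\sum_oF^o$ satisfies $aN\bar F_x\le\Lambda/4+O(\sqrt\Lambda)$ for all $x$, and $a\sum_x|\bar F_x-\langle\bar F\rangle|=O(\sqrt\Lambda)$.*

*Proof.* Let $Z^o$ be row $o$ of the pseudoinverse of $G$. Then $Z^o_x=Z^x_o$, $\sum_xZ^o_x=0$, $|Z^o_x|\le1/a$, and
$$\mathcal E(Z^o,u)=u_o-\langle u\rangle. \tag{2}$$
Put $\epsilon=1/(4\sqrt\Lambda)$, and let $z_o$ be the $\lceil\epsilon N\rceil$-th largest entry of $Z^o$. Define
$$U^o=(Z^o-z_o)_+,\qquad W^o=(z_o-Z^o)_+,\qquad F^o=U^o+\frac1{aN}.$$
We drop the superscript when $o$ is fixed.

The vector $W$ vanishes on at least $\epsilon N$ nodes, so its variance is at least $\epsilon\langle W\rangle^2$. Since $\mathcal E(U,W)\le0$, Eqs. (1) and (2) give
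$$aN\epsilon\langle W\rangle^2\le\mathcal E(W)\le-\mathcal E(Z,W)\le\langle W\rangle .$$
Hence
$$\|W\|_1\le\frac1{a\epsilon},\qquad \mathcal E(W)\le\frac1{aN\epsilon}. \tag{3}$$
By (2), $\langle u\rangle-u_o=-\mathcal E(F,u)+\mathcal E(W,u)$. The Cauchy–Schwarz inequality now gives (a).

The first inequality in (b) holds on each edge, because $4(\sqrt p-\sqrt{p'})^2\le(p-p')\ln(p/p')$. For the second, $F$ is a nondecreasing 1-Lipschitz function of $Z$, and $1\le aNF_x\le2N+1$. Thus
$$\mathcal E(F,\ln F)\le\mathcal E(Z,\ln F)=\ln F_o-\langle\ln F\rangle\le\Lambda .$$

The support of $U$ has at most $\epsilon N$ nodes, so $(a/N)(\sum\sqrt{F_x})^2\le2\epsilon a\|F\|_1+2$. Applying (1) and (b) to $\sqrt F$ yields
$$a\|F\|_1\le\frac{\Lambda/4+2}{1-2\epsilon}=\frac\Lambda4+O(\sqrt\Lambda), \tag{4}$$
and (c) follows.

Since $\sum_oZ^o_x=0$, the vector $\bar F$ is a constant plus the average of the $W^o$. With (3), this proves the second part of (d). For the first part, let $T=\max_o\|U^o\|_1$. We have $-Nz_o=\|U^o\|_1-\|W^o\|_1\le T$ for every $o$. By symmetry of $Z$,
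$$U^o_x\le(Z^x_o+T/N)_+\le U^x_o+z_x+T/N .$$
Summing over $o$ gives $\sum_oU^o_x\le T+\|W^x\|_1$. Equations (3) and (4) finish the proof. ∎

The first consequence ties the eigenratio to the whole degree distribution. For a noncomplete network, define $y_x\in[0,1]$ by
$$\frac{N}{N-1}k_x=a+(b-a)y_x .$$

**Proposition 2.** *Let $1<\rho<R_0(\ell)$ and $\lambda=1-1/\rho$. In any sequence with bounded $R$ and $\liminf L/\ln N\ge\ell$, all sufficiently large networks satisfy*
$$R-\rho>(R-1)\langle D(y)\rangle,\qquad D(y)=\frac{(1-2y)_+^2}{1-\lambda y}. \tag{5}$$

*Proof.* We test the two ends of the spectrum with a pair of vectors, one of alternating sign. Paired test vectors are also used in [11]. Here their amplitudes depend on the degrees.

Write $\rho=\coth^2(\beta/2)$, so that $\beta>1/(2\ell)$. Put $c=\cosh(\beta/2)$, $s=\sinh(\beta/2)$, and
$$\zeta_x=\frac{cs(1-2y_x)_+}{c^2-y_x}\in[0,s/c],\qquad f_x=c+s\zeta_x,\qquad g_x=s-c\zeta_x .$$
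For any two nodes, equal or not,
$$f_xf_{x'}+g_xg_{x'}=(1+\zeta_x\zeta_{x'})\cosh\beta\ge\cosh\beta,\qquad f_xf_{x'}-g_xg_{x'}\ge1. \tag{6}$$

Fix $o$, and put $\psi=\sqrt{F^o}$ and $\chi_x=(-1)^{d(o,x)}$. On an edge $xx'$, let $j=|d(o,x)-d(o,x')|\in\{0,1\}$ and $\tau=|\ln(\psi_x/\psi_{x'})|$. Convexity gives
$$\beta j\sinh\tau\le\tau\sinh\tau+\cosh\beta j-\cosh\tau .$$
Multiply by $2\psi_x\psi_{x'}$ and use (6):
$$\beta j|F_x-F_{x'}|\le\tfrac12(F_x-F_{x'})\ln\frac{F_x}{F_{x'}}+2\psi_x\psi_{x'}(f_xf_{x'}-\chi_x\chi_{x'}g_xg_{x'})-F_x-F_{x'} .$$
Sum over the edges, and apply Lemma 1(a) to $u=d(o,\cdot)$, for which $\mathcal E(u)\le Nb/2$. With Lemma 1(b), this gives
$$\beta\langle d(o,\cdot)\rangle\le\frac\Lambda2+\sum_xk_x(f_x^2-g_x^2-1)F_x-\mathcal E(f\psi)+\mathcal E(\chi g\psi)+O(\Lambda^{1/4}).$$

Bound the last two energies by (1) and Lemma 1(c). Since $f_x^2-g_x^2\ge1$, we may also enlarge $k_x$ to $a+(b-a)y_x$. We obtain
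$$\beta\langle d(o,\cdot)\rangle\le\frac\Lambda2+\sum_xV_xF^o_x+O(\sqrt\Lambda),$$
where
$$\begin{aligned}V_x&=-a+(b-a)\big[y_x(f_x^2-1)+(1-y_x)g_x^2\big]\\&=-a+(b-a)\big[s^2-2cs(1-2y_x)\zeta_x+(c^2-y_x)\zeta_x^2\big]\\&=-a+\frac{b-a}{\rho-1}\,[1-D(y_x)].\end{aligned}$$
The last step uses $s^2=1/(\rho-1)$ and $1/c^2=\lambda$.

Now average over $o$. As $V_x=O(a)$, Lemma 1(d) gives
$$\beta(1-1/N)L-\Lambda/2\le\langle V\rangle\|\bar F\|_1+O(\sqrt\Lambda).$$
The left side is eventually at least a positive multiple of $\Lambda$. Hence $\langle V\rangle>0$, which is (5). ∎

The second consequence holds without any restriction on $R$. Define
$$k_x^*=\frac{4\lfloor k_x^2/4\rfloor}{k_x},\qquad k^*=\langle k^*_x\rangle\le\langle k\rangle .$$
Thus $k_x^*=k_x$ for even degrees and $k_x^*=k_x-1/k_x$ for odd degrees.

**Proposition 3.** *Every connected network satisfies, with an absolute implied constant,*
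$$L\le\big(\ln N+O(\sqrt{\ln N})\big)\Big(\sqrt{\frac{k^*}{8\theta_1}}+\frac14\Big). \tag{7}$$

*Proof.* Fix $o$. Let $m_x\in[-1,1]$ be the mean of $d(o,y)-d(o,x)$ over the neighbors $y$ of $x$, and put $e_{xy}=d(o,y)-d(o,x)-m_x$. The sum $\sum_{y\sim x}e_{xy}^2$ is a convex function of $k_x$ increments in $[-1,1]$. At a vertex of this cube with $i$ plus signs it equals $4i(k_x-i)/k_x$. It is therefore at most $k_x^*$.

Take $u_x=d(o,x)+m_x/2$. Then $u_y-u_x=(e_{xy}-e_{yx})/2$, so $\mathcal E(u)\le Nk^*/2$. With $\psi=\sqrt{F^o}$,
$$-\mathcal E(F^o,u)=\sum_x\sum_{y\sim x}e_{xy}\psi_x(\psi_x-\psi_y)+\frac12\sum_{\text{edges }xy}(m_x+m_y)(\psi_x-\psi_y)^2 .$$
By Cauchy–Schwarz and Lemma 1(b), this is at most $\big(\frac\Lambda2\sum_xk_x^*F^o_x\big)^{1/2}+\frac\Lambda4$.

Apply Lemma 1(a) and average over $o$, using concavity of the square root. Lemma 1(d) gives $\sum_xk_x^*\bar F_x\le k^*(\Lambda/4+O(\sqrt\Lambda))/a$. Since $u$ differs from $d(o,\cdot)$ by at most $1/2$, Eq. (7) follows. ∎

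## 4. Bounds and Constructions

### The joint law

**Theorem 4.** *For all $\ell>0$ and $v\ge0$,*
$$\Phi(\ell,v)\le R^*(\ell,v)\le C\,\Phi(\ell,v),$$
*where $C$ is an absolute constant. Moreover, for every $v\ge0$,*
$$\limsup_{\ell\to\infty}\frac{R^*(\ell,v)}{\Phi(\ell,v)}\le\frac\kappa8\cdot\frac{169}{162}<1.085 .$$

The branch $R^*\ge R_0$ is the known Chebyshev bound. The second branch and its near optimality are the new content.

*Proof of the lower bound.* We may pass to a subsequence with bounded $R$. Equation (5) gives $R>\rho$. Put $t=3-3\lambda/4\in[9/4,3]$. We claim that
$$D(y)\ge(1-y)(1-ty)\quad\text{on }[0,1]. \tag{8}$$
For $y\ge1/2$ the right side is nonpositive. For $y\le1/2$,
$$(1-2y)^2-(1-y)(1-ty)(1-\lambda y)=y\Big[\frac\lambda4+\Big(1-\frac{13\lambda}4+\frac{3\lambda^2}4\Big)y+t\lambda y^2\Big].$$
The middle coefficient equals $(1-\lambda)(1-3\lambda/4)-3\lambda/2$. The bracket is therefore at least $\lambda(1-3y)^2/4$, which proves (8).

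Let $\xi_x=1+(R-1)y_x$. It is proportional to $k_x$, so $\langle\xi^2\rangle=(1+v_N)\langle\xi\rangle^2$ with $v_N=\sigma^2/\langle k\rangle^2$. Insert (8) into (5) and minimize over $\langle\xi\rangle$:
$$(R-1)(R-\rho)>\big\langle(R-\xi)(R-1+t-t\xi)\big\rangle\ge R(R-1+t)-\frac{[(1+t)R+t-1]^2}{4t(1+v_N)} .$$
Put $B=1+(t-1)/\rho$. Rearranging and using $R>\rho$, we get
$$1+v_N<\frac{[(1+t)R+t-1]^2}{4t\,[tR+\rho(R-1)]}\le\frac R\rho\cdot\frac{(t+B)^2}{4tB}.$$
Since $t=9/4+3/(4\rho)$, we have $1\le t/B\le9/4$. The last fraction is thus at most $169/144$. Let $N\to\infty$ and then $\rho\uparrow R_0$. ∎

The upper bounds need two building blocks. Let $H$ be a cubic graph on $n$ nodes from Friedman's theorem. Let $H_r$ be obtained by replacing each edge with a path of $r$ edges. A ball of radius $rj$ in $H_r$ has $O(r2^j)$ nodes.

**Lemma 5.** *Fix $0<\omega'<\omega$. For large $n$ and all $r\ge1$, the random walk on $H_r$ has spectral gap at least $1-\cos(\omega'/r)$.*

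*Proof.* Since $\cos\omega=2\sqrt2/3$, the walk on $H$ has no eigenvalue in $(\cos\omega',1)$. Suppose that $u$ is an eigenvector on $H_r$ with eigenvalue $\cos\phi$, where $0<\phi<\omega'/r$. Along each path,
$$u_j=\frac{u_0\sin(r-j)\phi+u_r\sin j\phi}{\sin r\phi}.$$
So $u$ is nonzero on $H$. The equation at a node of $H$ then says that the mean of $u$ over its three neighbors in $H$ is $u_0\cos r\phi$. This is a contradiction. ∎

A *template* is a connected graph on $n$ classes, with rational masses $\mu_i>0$ and symmetric weights $w_{ij}\ge0$. Loops are allowed. Masses and weights lie in a fixed finite set, and each class has boundedly many neighbors. Put
$$k_i=\mu_i^{-1}\sum_jw_{ij},\qquad(\Delta u)_i=\mu_i^{-1}\sum_jw_{ij}(u_i-u_j).$$

**Lemma 6.** *Suppose that all $k_i$ and all nonzero eigenvalues of $\Delta$ lie in a fixed interval $[a',b']$ with $a'>0$. As $n\to\infty$, class $i$ can be replaced by $M\mu_i$ nodes, with $M\asymp\ln^2n$, to give a simple network with $R\le b'/a'+o(1)$. Its degrees are proportional to the $k_i$ up to a factor $1+o(1)$, and its distances are at least those of the template.*

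*Proof.* Link distinct nodes of classes $i$ and $j$ independently with probability $pw_{ij}/(\mu_i\mu_j)$, where $p$ is a small constant. The matrix $\mathbb EG$ acts as $pM\Delta$ on vectors that are constant on classes. It acts as $pMk_i$ on zero-sum vectors supported in class $i$. The Bernstein inequality, with $S=O(M)$, gives $\|G-\mathbb EG\|=o(M)$ with high probability. This controls both the eigenvalues and the diagonal entries. Links occur only within a class or between adjacent classes, which gives the claim on distances. ∎

*Proof of the upper bounds in Theorem 4.* Take $H_r$ with $r=\lceil\ell\ln2\rceil$, unit edge weights and $\mu_i=\deg i$. Then all $k_i=1$, and the nonzero spectrum of $\Delta$ lies in $[a_0,2]$ with $a_0=1-\cos(\omega'/r)$.

Add loops of weight $\mu_i$ to classes that carry asymptotically one third of the mass. This leaves $\Delta$ unchanged, and the $k_i$ now have mean $4/3$ and mean square $2$ in the limit. Next attach to each class $i$ a pendant class of mass $J\mu_i$ by an edge of weight $\alpha\mu_i$. (Pendant nodes are used in a similar way in [11].)

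Each old eigenvalue $\theta$ splits into the two eigenvalues of a matrix with trace $\theta+\alpha+\alpha/J$ and determinant $\theta\alpha/J$. The smaller one is at least the determinant divided by the trace. Hence Lemma 6 applies with
$$a'=\frac{a_0}{1+J+Ja_0/\alpha},\qquad b'=2+\alpha+\frac\alpha J .$$
The new degrees $k_i+\alpha$ and $\alpha/J$ also lie in $[a',b']$. The resulting networks satisfy
$$L\ge(1-o(1))\,r\log_2n\ge(\ell-o(1))\ln N,\qquad 1+\frac{\sigma^2}{\langle k\rangle^2}\ge\frac{2(1+J)}{(4/3+2\alpha)^2}-o(1).$$

The choice $\alpha=1$, $J=\lceil6(1+v)\rceil$ gives $R^*=O((1+v)r^2)$. This is $O(\Phi)$, because $R_0\ge\max\{1,16\ell^2\}$.

For large $\ell$, take $\alpha=1/\ell$ and any rational $J>0$ with $\frac98(1+J)>1+v$. Then $b'/a'\sim4(1+J)r^2/\omega'^2$. Letting $\omega'\uparrow\omega$ and decreasing $J$, we find
$$\limsup_{\ell\to\infty}R^*/\ell^2\le2\kappa\max\{1,\tfrac89(1+v)\}.$$
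Since $R_0\sim16\ell^2$, the theorem follows. ∎

### Fixed degree sequences

The edge interchanges of [3] preserve every degree. We now ask for the lowest curve of $R$ against $L$ among all networks with given degrees.

Consider degree sequences with even sum, $k_{\min}\ge2$ and $k_{\max}\to\infty$. Suppose that the degree distributions converge to a distribution $(p_k)$ with $p_2<1$, and that the mean degrees converge to its finite mean. Assume also one of the following conditions.

- **Light tail.** $k_{\max}=N^{o(1)}$.
- **Scale-free tail.** For some $\gamma>2$, there are $O(Nt^{1-\gamma})$ nodes of degree at least $t$, uniformly in $t\ge1$. Moreover, $N^{1-o(1)}$ nodes have degree at least $\ln^3N$.

The second condition covers power laws of any exponent $\gamma>2$ with their natural cutoff.

**Theorem 7.** *Let $L_N/\ln N\to\infty$ and $L_N=N^{o(1)}$. The least eigenratio $R_{\min}$ among connected simple networks with the given degrees and $L\ge L_N$ satisfies*
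$$8-o(1)\le\frac{R_{\min}}{(k_{\max}/k^*)(L_N/\ln N)^2}\le\kappa+o(1). \tag{9}$$

*Proof.* The lower bound follows from (7) and $b\ge k_{\max}$.

For the upper bound, choose $k_0\ge3$ with $p_{k_0}>0$, and fix a small $\epsilon>0$. Two constants $K$ and $h$ will be chosen below, in that order, before $N\to\infty$. The constants in $O(\epsilon)$ depend only on $(p_k)$. Take an even $n\sim N^{1-2\epsilon}$, and put
$$r=\Big\lceil\frac{(1+2\epsilon)L_N}{2h\log_2n}\Big\rceil,\qquad\nu=\frac{2N}{3nr}=N^{2\epsilon-o(1)} .$$
Thus $r\to\infty$, and $\nu$ is the number of available nodes per edge of $H_r$. We place a small expander at each node of $H_r$ and a bundle of strands along each edge.

*(1) Cores.* Start from a $k_0$-regular Friedman graph. Replace each edge $xy$ by a complete graph on $k_0+1$ new nodes with one edge $x'y'$ removed, together with the edges $xx'$ and $yy'$. In each such gadget mark as *spare* one edge lying on a triangle.

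The resulting graph, called a core, is $k_0$-regular. Without its spare edges it still has algebraic connectivity at least a constant $c_2(k_0)>0$, since each edge of an expander has become a connected gadget of bounded size. Deleting a spare edge frees two *ports*, each of which accepts one outside link.

Put at each node of $H_r$ a core with at most $\epsilon\nu$ nodes and at least $c_1\epsilon\nu$ possible ports, where $c_1=c_1(k_0)\in(0,1]$. Choose $K\ge k_0$ with $\sum_{k>K}kp_k\le c_1\epsilon/3$. Choose $h\ge\epsilon^{-2}$ with $3K/(2h-1)\le c_1\epsilon/3$.

*(2) Strands.* A $k$-strand of length $2h$ has $2h-1$ layers of $k$ nodes each, and $2h$ gaps, counting those at its two ends. Across successive gaps each strand node has alternately $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ links. The inner gaps are regular bipartite graphs, and the links in the end gaps go to distinct ports. Every strand node then has degree $k$.

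Along each edge of $H_r$, join the two cores by the same even number of $k$-strands for each $k\le K$. Use as many as the supply of nodes permits. Only $o(N)$ nodes of degree at most $K$ are left over.

*(3) Hubs.* Call the nodes of degree above $N^\epsilon$ hubs. If their degree sum is odd, count one further node of odd degree as a hub. We reserve the hubs before the other steps. For large $N$ they occur only in the scale-free case, and their total degree is $N^{1-\Omega(1)}$.

In that case the tail bound and the pigeonhole principle give a degree $K'$, with $\ln^3N\le K'\le N^{o(1)}$, shared by $N^{1-o(1)}$ nodes. Put $h'=\lceil L_N\rceil$ and group the half-edges of the hubs in pairs. For each pair, take two $K'$-strands of length $2h'$ and attach all four ends to a single core. Delete one edge in gap $h'$ of one of these strands, and join its endpoints to the two half-edges. Spread these long strands evenly over the cores. They contribute $o(\nu)$ nodes and links per core.

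*(4) Remaining nodes.* The unused nodes have even total degree, at most $(c_1\epsilon/3+o(1))N$. Group them singly or in pairs so that each group has even total degree, which is at most $2N^\epsilon=o(\nu)$. Spread the groups evenly over the cores and attach all their links to ports.

Each core now receives an even number of links, at most $(2/3+o(1))c_1\epsilon\nu$. Deleting the required spare edges gives a simple network with exactly the prescribed degrees. The Anderson–Morley bound gives $b\le(1+o(1))k_{\max}$, because $K'=o(k_{\max})$ whenever hubs are present.

Assign each node $x$ to a core $i(x)$ as follows. The short strands of each type are split equally between their two ends. Core nodes, long strands and the nodes of step (4) go to their own core. A hub goes with one of its neighbors. Core $i$ then receives at most $(1+O(\epsilon))\nu\deg(i)/2$ nodes.

*(5) Average distance.* Every hub is at distance at least $h'$ from all cores. Hence cores $i$ and $j$ are at distance at least $\min\{2h',\,2h\,d_{H_r}(i,j)\}$. All but $o(N)$ nodes lie within $2h$ of their cores. By the bound on balls, all but $o(N^2)$ pairs of nodes have cores at distance at least $(1-\epsilon)r\log_2n$ in $H_r$. Since $(1+2\epsilon)(1-\epsilon)>1$, we get $L\ge L_N$ for large $N$.

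*(6) Spectral gap.* Given a vector $u$, let $m_i$ be its mean on core $i$. Then
$$\sum_i\sum_{x\in\text{core }i}(u_x-m_i)^2\le\mathcal E(u)/c_2. \tag{10}$$

Regular bipartite graphs split into perfect matchings. So a $k$-strand contains $\lfloor k/2\rfloor$ edge-disjoint systems of $k$ port-to-port paths, each system covering all its nodes. Apply Cauchy–Schwarz along the paths and average over the systems:
$$\sum_{x\in\text{strand}}(u_x-m_i)^2\le\frac{8h^2\mathcal E_{\rm strand}(u)+4h\sum_{\rm ports}(u_x-m_i)^2}{\lfloor k/2\rfloor}.$$
Here the ports are those at an end attached to core $i$. For a long strand the same estimate holds with $h'$ in place of $h$, after discarding at most one system.

Each hub, and each node of step (4), is adjacent to a node already estimated, and these neighbors are distinct. With (10), we conclude that
$$\sum_x(u_x-m_{i(x)})^2\le O\Big(1+\frac{L_N^2}{\ln^3N}\Big)\mathcal E(u)=o\Big(\frac{L_N^2}{\ln^2N}\Big)\mathcal E(u). \tag{11}$$

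Next consider a short $k$-strand, and let $\bar u_0,\dots,\bar u_{2h}$ be the means of $u$ on its layers, including the two sets of ports. A gap with $j$ links per strand node has energy at least $kj$ times the squared difference of the adjacent means. Combining the gaps in series gives
$$\mathcal E_{\rm strand}(u)\ge\frac{\lfloor k^2/4\rfloor}{h}(\bar u_{2h}-\bar u_0)^2 .$$
The strand has fewer than $2hk$ nodes, so this conductance is at least $4\lfloor k^2/4\rfloor/(8h^2k)$ per node. The total conductance $\Gamma$ of the bundle on an edge of $H_r$ therefore satisfies
$$\Gamma\ge(1-O(\epsilon))\frac{\nu k^*}{8h^2}.$$

Each end of a strand has at least $\lfloor k^2/4\rfloor$ ports. Hence
$$\frac{\lfloor k^2/4\rfloor}h(\bar u_0-m_i)^2\le\frac1h\sum_{\rm ports}(u_x-m_i)^2,$$
and likewise at the other end. Minkowski's inequality and (10) now give
$$\Gamma\sum_{\text{edges }ij\text{ of }H_r}(m_i-m_j)^2\le\Big(1+\sqrt{2/(c_2h)}\Big)^2\mathcal E(u)=(1+O(\epsilon))\,\mathcal E(u).$$
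By Lemma 5 with $\omega'=(1-\epsilon)\omega$, there is a constant $\bar m$ such that
$$\sum_x(m_{i(x)}-\bar m)^2\le(1+O(\epsilon))\frac{\nu r^2}{\Gamma\omega^2}\,\mathcal E(u)\le(1+O(\epsilon))\frac{\kappa L_N^2}{k^*\ln^2N}\,\mathcal E(u). \tag{12}$$

Equations (11) and (12) show that the network is connected and that
$$\frac1a\le(1+O(\epsilon))\frac{\kappa L_N^2}{k^*\ln^2N}.$$
Multiplying by the bound on $b$ and letting $\epsilon\to0$ proves (9). ∎

The two sides of (9) differ by the factor $\kappa/8<1.041$. The construction also shows that the leading constant in (7) cannot be lowered by as much as 2%.

## 5. A Solvable Case: Larger Degree Deviation Need Not Mean Poorer Synchronizability

The simulations in [3] suggest that, at equal average distance, a larger $\sigma$ gives a larger eigenratio. For optimal networks this fails over a whole interval of $\sigma$. At certain distances we can locate the end of that interval exactly. Define
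$$v_c(\ell)=\frac{(R_0-1)^2}{8R_0(R_0+1)},\qquad R_0=R_0(\ell).$$

**Theorem 8.** *For every $\ell>0$, $R^*(\ell,v)>R_0(\ell)$ whenever $v>v_c(\ell)$. For every integer $q\ge2$,*
$$R^*\Big(\frac1{\ln q},v\Big)=\Big(\frac{\sqrt q+1}{\sqrt q-1}\Big)^2\quad\text{if and only if}\quad\sqrt v\le\frac{\sqrt q}{(\sqrt q+1)\sqrt{q+1}} .$$

*Proof.* Suppose that $R^*(\ell,v)=R_0$. A diagonal argument gives an admissible sequence with $R\to R_0$. Letting $\rho\uparrow R_0$ in (5), we find $\langle(1-2y)_+^2\rangle\to0$. So the rescaled degrees $\xi_x=1+(R-1)y_x$ can be moved into $[m,R]$, with $m=(R+1)/2$, while their first two moments change by $o(1)$.

A variable with values in $[m,R]$ obeys $\langle\xi^2\rangle\le(m+R)\langle\xi\rangle-mR$. Its relative variance is therefore at most $(R-m)^2/(4mR)$, which tends to $v_c(\ell)$. Hence $v\le v_c(\ell)$.

At $\ell=1/\ln q$ we have
$$R_0=\Big(\frac{\sqrt q+1}{\sqrt q-1}\Big)^2,\qquad v_c=\frac{q}{(q+1)(\sqrt q+1)^2}.$$
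To attain these values, take a $(q+1)$-regular Friedman graph as the template, with unit masses and weights. Add loops of weight $2\sqrt q$ to a fraction $\phi$ of the classes. The nonzero spectrum of $\Delta$ lies in $[(\sqrt q-1)^2-o(1),(\sqrt q+1)^2+o(1)]$. The degrees $q+1$ and $(\sqrt q+1)^2$ lie in the same interval.

Lemma 6 gives $R\le R_0+o(1)$, and counting nodes in balls gives $L\ge(1-o(1))\log_qN$. As $\phi$ increases from $0$ to $(q+1)/[q+1+(\sqrt q+1)^2]$, the limit of $\sigma^2/\langle k\rangle^2$ runs from $0$ to $v_c$. Together with $R^*\ge R_0$, this completes the proof. ∎

Since $R_0$ is strictly increasing, these networks have $L\sim\log_qN$. For example, at $L\sim\log_2N$ the optimal eigenratio stays at $33.97\ldots$ until $\sigma/\langle k\rangle$ reaches $0.338\ldots$, and it is strictly larger afterwards. The extra links lie inside the classes, so they broaden the degree distribution without creating shortcuts between classes. This does not conflict with the data of [3], which concern particular random ensembles.

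## 6. Concluding Remarks

We have turned the observation that distance and heterogeneity both hinder synchronization into a quantitative law. The two penalties multiply, as described by $\Phi(\ell,v)$. With all degrees fixed and $\ln N\ll L\le N^{o(1)}$, the best eigenratio is asymptotically between $8$ and $8.33$ times $(k_{\max}/k^*)(L/\ln N)^2$. Moderate heterogeneity can be entirely free, and we have found the exact threshold at $L\sim\log_qN$.

Some gaps remain. We have not closed the interval between $8$ and $\kappa$. At moderate $\ell$, outside the case of section 5, we determine $R^*$ only up to an absolute constant. The networks of Theorems 4 and 8 have degrees of order $\ln^2N$, whereas those of Theorem 7 have bounded mean degree.

The results also bear on design. Oscillators whose stability interval has an endpoint ratio below $\Phi(\ell,v)$ cannot be stably synchronized on sufficiently large networks with those statistics, however the links are placed. Equation (9) gives a benchmark for degree-preserving rewiring, and its proof supplies a wiring that comes within 4.1% of the optimum.
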